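\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\bD{\mathbb{D}}
\def\bR{\mathbb{R}}
\def\bQ{\mathbb{Q}}
\def\cL{\mathcal{L}}
\def\SD{\mathbb{S}_{\mathbb{D}}}
\def\e{\varepsilon}
\def\ii{\mathrm{i}}

\begin{document}

\title{Stable L\'evy motion with values in the Skorokhod space:
a short proof of the functional limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Balan and Saidani showed that the partial sums of i.i.d.\ regularly
varying random elements of the Skorokhod space $\bD$ converge, as processes
indexed by time, to a $\bD$-valued $\alpha$-stable L\'evy motion. In this
article, we give a short proof of their theorem, which constructs the limit along
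the way. The large summands are coupled with the jumps of a compound Poisson
process, and the bound on the small summands then becomes a Cauchy estimate in the
uniform norm. No tightness criterion, point process convergence or It\^o--Nisio
theorem is needed. One of the two assumptions on the spectral measure is removed,
and the limit is c\`adl\`ag for the uniform norm. We also show that the
accompanying existence theorem, which omits the condition on the small summands,
is false as stated for $\alpha>1$.
\end{abstract}

\tableofcontents

\section{Introduction}

A sum of i.i.d.\ heavy-tailed random variables is governed by a few large terms.
After rescaling, these terms arrive at approximately Poisson times and become the
jumps of an $\alpha$-stable L\'evy motion. The same picture is expected when each
observation is a curve, for instance a record of one day of network traffic,
modelled by a random element of the space $\bD$ of c\`adl\`ag functions on
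$[0,1]$. The difficulty is that $\bD$ is not separable for the uniform norm, while
addition is not continuous for the $J_1$-topology.

Roueff and Soulier \cite{RS} found the limit of such sums at a fixed time, for
$\alpha>1$. Balan and Saidani \cite{BS} introduced the $\bD$-valued
$\alpha$-stable L\'evy motion and proved that it is the limit of the whole partial
sum process. Our goal is to give a short proof of this theorem, including the
existence of the limit. Statement numbers in \cite{BS}, and our comments on that
article, refer to its arXiv version.

We first fix the notation. Let $\|\cdot\|$ be the uniform norm on $\bD$ and $\SD$
its unit sphere. Unless stated otherwise, $\bD$ carries the $J_1$-topology, with
the complete distance $d$ of \cite[(12.16)]{Bil}. The Borel $\sigma$-field is
generated by the evaluations $x\mapsto x(s)$, so sums and norms of random elements
are measurable. Let $\cL$ be the linear span of the evaluations. Expectations of
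random elements with integrable norm are taken pointwise; they belong to $\bD$ by
dominated convergence.

Throughout, $\alpha\in(0,2)\setminus\{1\}$, $c>0$, and $\Gamma_1$ is a probability
measure on $\SD$. Let $\nu_\alpha(dr)=\alpha r^{-\alpha-1}dr$ on $(0,\infty)$, and
let $\nu$ be the image of $c\nu_\alpha\times\Gamma_1$ under $(r,z)\mapsto rz$. Put
$\kappa=0$ if $\alpha<1$ and $\kappa=1$ if $\alpha>1$; a term multiplied by
$\kappa=0$ is simply absent. For $\ell\in\cL$, define
\begin{equation}
\label{psi}
\psi(\ell)=\int_{\bD}\big(e^{\ii\ell(x)}-1-\ii\kappa\ell(x)\big)\,\nu(dx).
\end{equation}
This integral converges absolutely, since the integrand is $O(\|x\|\wedge1)$ if
$\alpha<1$ and $O(\|x\|^2\wedge\|x\|)$ if $\alpha>1$.

\begin{definition}
\label{def-Levy}
{\rm A family $Z=\{Z(t)\}_{t\geq0}$ of random elements of $\bD$ is a
{\em $\bD$-valued $\alpha$-stable L\'evy motion} corresponding to $\nu$ (briefly,
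a {\em L\'evy motion for $\nu$}) if $Z(0)=0$ a.s., its increments are independent
and stationary, and
$$E\,e^{\ii\ell(Z(t))}=e^{t\psi(\ell)}\quad\mbox{for all } t>0,\ \ell\in\cL.$$}
\end{definition}

Since $\psi(h\ell)=h^\alpha\psi(\ell)$ for $h>0$, each $Z(t)$ is then an
$\alpha$-stable process, distributed as $t^{1/\alpha}Z(1)$. Hence this definition
is equivalent to Definition 1.1 of \cite{BS}. Two conditions on $\Gamma_1$ appear
in that article.

\vspace{1mm}
{\em Assumption A.} For each $s\in[0,1]$, $\Gamma_1$-almost every $z$ satisfies
$z(s)\neq0$.

{\em Assumption B.} For each $s\in[0,1]$, $\Gamma_1$-almost every $z$ is
continuous at $s$.
\vspace{1mm}

Let $\bD([0,\infty);\bD)$ be the set of functions from $[0,\infty)$ to $\bD$ which
are c\`adl\`ag for $J_1$, and let $\bD_u$ be the subset of those which are
c\`adl\`ag for $\|\cdot\|$. The first result concerns existence and path
regularity.

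\begin{theorem}
\label{main1}
a) If $\alpha<1$, then for every $\nu$ there is a L\'evy motion for $\nu$ with
paths in $\bD_u$.\\
b) For both $\alpha<1$ and $\alpha>1$, every L\'evy motion for $\nu$ has a
modification with paths in $\bD_u$.\\
c) For every $\alpha\in(1,2)$, there is a measure $\nu$ for which Assumptions A
and B hold, but no L\'evy motion exists.
\end{theorem}

Theorem 1.3 of \cite{BS} asserts that, under Assumption A, a L\'evy motion always
exists, and that it has a $J_1$-c\`adl\`ag modification (under Assumption B if
$\alpha>1$). Parts a) and b) recover this for $\alpha<1$, and recover the claim
about modifications whenever the process exists. Part c) shows that the remaining
claim, existence for $\alpha>1$, is false without a further hypothesis. The
hypotheses of the limit theorem do suffice, and we turn to them now. The following
notion is due to de Haan and Lin \cite{HL01} and Hult and Lindskog \cite{HL05}.

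\begin{definition}
\label{def-RV}
{\rm A random element $X$ of $\bD$ is {\em regularly varying}, with index
$\alpha$, spectral measure $\Gamma_1$ and normalizing sequence
$a_n\uparrow\infty$, if
$$nP\left(\Big(\frac{\|X\|}{a_n},\frac{X}{\|X\|}\Big)\in A\right)
\to(c\nu_\alpha\times\Gamma_1)(A)$$
for every $\e>0$ and every Borel set $A\subset(\e,\infty]\times\SD$ whose boundary
is null for $c\nu_\alpha\times\Gamma_1$.}
\end{definition}

The main result is Theorem 1.5 of \cite{BS}, with Assumption A removed and with
the existence of the limit as part of the conclusion.

\begin{theorem}
\label{main2}
Let $X,(X_i)_{i\geq1}$ be i.i.d.\ and regularly varying as in Definition
\ref{def-RV}, and let Assumption B hold. If $\alpha>1$, assume also that for all
$\delta>0$ and $T>0$,
\begin{equation}
\label{AN}
\lim_{\e\downarrow0}\limsup_{n\to\infty}\max_{k\leq[nT]}
P\Big(\Big\|\sum_{i=1}^k\big(X_i1_{\{\|X_i\|\leq a_n\e\}}
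-E[X1_{\{\|X\|\leq a_n\e\}}]\big)\Big\|>a_n\delta\Big)=0.
\end{equation}
Then there is a L\'evy motion $Z$ for $\nu$ with paths in $\bD_u$, and the
processes
$$S_n(t)=\frac{1}{a_n}\sum_{i=1}^{[nt]}\big(X_i-\kappa E[X]\big),\quad t\geq0,$$
converge in distribution to $Z$ in $\bD([0,\infty);\bD)$, for the Skorokhod
distance \eqref{d-infty}.
\end{theorem}

For $\alpha>1$, the proof in \cite{BS} has three stages. First, $Z(t)$ is
constructed for fixed $t$, using a tightness result of \cite{RS} and the
It\^o--Nisio theorem of Basse-O'Connor and Rosi\'nski \cite{BR}. Next, a
c\`adl\`ag modification is obtained from a tightness criterion for
$\bD([0,1];\bD)$, proved in the companion article \cite{BS2}. Finally, the
truncated sums are treated through point process convergence on a space which is
not locally compact, and the continuity of a summation functional.

We replace the third stage by a coupling of the waiting times between large
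summands. We replace the first two stages by the single inequality \eqref{key},
which shows that the compound Poisson approximations are Cauchy for the uniform
norm. This requires completeness only, so non-separability is no obstacle. The
outside tools are Skorokhod's representation theorem, Karamata's theorem, and the
standard facts listed in Section \ref{section-D}. No result of
\cite{BS,BS2,BR,RS} is used.

Several ingredients come from earlier work. The separation of large and small
summands, and the piecewise linear change of time, are classical; see
\cite{Sko,Res}. The coupling is the textbook approximation of a Poisson process by
Bernoulli trials. The two consequences of Assumption B that we use, absence of
common jumps and convergence of the means, were observed in \cite{RS}. That article
also notes that its limit theorem yields a c\`adl\`ag version of the limit. The
closest precedent for \eqref{key} is an estimate in the proof of Theorem 3.14 of
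\cite{BS}, itself adapted from \cite{RS}, where it serves to check tightness. Our
observation is that such an estimate already constructs the process.

Section \ref{section-D} describes the distances that we use. Section
\ref{section-construction} gives a criterion for the existence of $Z$, and Section
\ref{section-approximation} proves Theorem \ref{main2}. Parts b) and c) of Theorem
\ref{main1} are proved in the two appendices, and are not needed for Theorem
\ref{main2}.

\section{Distances for functions with values in $\bD$}
\label{section-D}

In this section, we list three standard facts about $\bD$ and compare two
distances on the path space.

\begin{itemize}
\item[(F1)] If $x_n\to x$ in $\bD$, $s_n\to s$, and $x$ is continuous at $s$, then
$x_n(s_n)\to x(s)$. This is immediate from the definition of $J_1$.

\item[(F2)] If $x_n\to x$ and $y_n\to y$ in $\bD$, and $x,y$ have no common
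discontinuity, then $x_n+y_n\to x+y$ in $\bD$ \cite[Theorem 4.1]{Whi}.

\item[(F3)] If $U_1,\ldots,U_m$ are the partial sums of independent random
elements of $\bD$, then for all $\delta>0$,
$$P\big(\max_{k\leq m}\|U_k\|>3\delta\big)\leq3\max_{k\leq m}P(\|U_k\|>\delta).$$
For random vectors with the maximum norm, this is the L\'evy--Ottaviani inequality
\cite[Proposition 1.1.1]{KW}. To obtain it in $\bD$, evaluate on finite sets
increasing to $\bQ\cap[0,1]$.
\end{itemize}

For $x,y\in\bD([0,\infty);\bD)$ and $T>0$, let
$$d_T(x,y)=\inf_\lambda\,\sup_{t\leq T}
\Big\{|\lambda(t)-t|\vee d\big(x(\lambda(t)),y(t)\big)\Big\},$$
where $\lambda$ runs over the increasing homeomorphisms of $[0,T]$. The Skorokhod
distance is
\begin{equation}
\label{d-infty}
d_\infty(x,y)=\int_0^\infty e^{-T}\big(d_T(x,y)\wedge1\big)\,dT.
\end{equation}
It makes $\bD([0,\infty);\bD)$ a separable space, whose Borel $\sigma$-field is
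generated by the maps $x\mapsto x(t)$ \cite[Section 2]{Whi}. In particular, all
L\'evy motions for $\nu$ with paths in this space have the same law, so the limit
in Theorem \ref{main2} is the one in \cite{BS}.

For $x$ in the vector space $\bD_u$, let
$$\|x\|_T=\sup_{t\leq T}\|x(t)\|\quad\mbox{and}\quad
q(x)=\int_0^\infty e^{-T}\big(\|x\|_T\wedge1\big)\,dT.$$
Then $q(x-y)$ is a distance on $\bD_u$ which describes locally uniform
convergence. It is complete, because $(\bD,\|\cdot\|)$ is complete and a locally
uniform limit of c\`adl\`ag functions is c\`adl\`ag. Since $d(u,v)\leq\|u-v\|$ and
$d(u,0)=\|u\|$ for $u,v\in\bD$, we have
\begin{equation}
\label{compare}
d_\infty(x,y)\leq q(x-y)\quad\mbox{and}\quad d_\infty(x,0)=q(x)
\quad\mbox{for } x,y\in\bD_u.
\end{equation}
The equality in \eqref{compare} will let us pass uniform estimates through weak
limits.

\section{Construction: proof of Theorem \ref{main1}.a)}
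\label{section-construction}

In this section, we reduce the existence of a L\'evy motion to a Cauchy condition,
and we check this condition for $\alpha<1$.

\subsection{The compound Poisson approximations}

Let $N=\sum_i\delta_{(T_i,x_i)}$ be a Poisson random measure on
$[0,\infty)\times\bD$ with intensity ${\rm Leb}\times\nu$. By a {\em band} we mean
an interval $I=(a,b]$ with $0<a<b\leq\infty$. For a band,
$\nu(\|x\|\in I)=c(a^{-\alpha}-b^{-\alpha})$ is positive and finite. Hence
$$Z^I(t)=\sum_{T_i\leq t}x_i1_{\{\|x_i\|\in I\}}-tf^I,\quad\mbox{where}\quad
f^I=\kappa\int_{\{\|x\|\in I\}}x\,\nu(dx),$$
is a compound Poisson process with a linear drift, and its paths lie in $\bD_u$.

Write $Z^{(\e)}=Z^{(\e,\infty]}$, and let $\psi_\e$ be the integral \eqref{psi}
restricted to $\{\|x\|>\e\}$. For $0\leq t_0<\cdots<t_m$ and
$\ell_1,\ldots,\ell_m\in\cL$, the compound Poisson formula reads
\begin{equation}
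\label{chf}
E\exp\Big\{\ii\sum_{k=1}^m\ell_k\big(Z^{(\e)}(t_k)-Z^{(\e)}(t_{k-1})\big)\Big\}
=\prod_{k=1}^me^{(t_k-t_{k-1})\psi_\e(\ell_k)}.
\end{equation}
By dominated convergence, $\psi_\e(\ell)\to\psi(\ell)$ as $\e\downarrow0$.

\subsection{A Cauchy criterion}

\begin{proposition}
\label{criterion}
Suppose that
\begin{equation}
\label{Cauchy}
E\,q\big(Z^{(\e)}-Z^{(\eta)}\big)\to0\quad\mbox{as }\e,\eta\downarrow0.
\end{equation}
Then there is a L\'evy motion $Z$ for $\nu$, with paths in $\bD_u$, such that
$E\,q(Z^{(\e)}-Z)\to0$ as $\e\downarrow0$.
\end{proposition}

\noindent{\bf Proof:} Choose $\e_j\downarrow0$ with
$\sum_jE\,q(Z^{(\e_{j+1})}-Z^{(\e_j)})<\infty$. Almost surely, $(Z^{(\e_j)})_j$ is
a Cauchy sequence in $\bD_u$. Let $Z$ be its limit, with $Z=0$ on the exceptional
event. Then $E\,q(Z^{(\e_j)}-Z)\to0$ by bounded convergence, and \eqref{Cauchy}
extends this to $\e\downarrow0$. Each $Z(t)$ is a random element of $\bD$, and
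$Z(0)=0$. Letting $\e=\e_j\to0$ in \eqref{chf} gives the same identity for $Z$ and
$\psi$. As $\cL$ generates the Borel $\sigma$-field of $\bD$, that identity says
that the increments of $Z$ are independent and stationary, with the laws required
in Definition \ref{def-Levy}. $\Box$

\vspace{3mm}
\noindent{\bf Proof of Theorem \ref{main1}.a):} For $\alpha<1$ and $0<\e<\eta$,
the triangle inequality gives
$$E\|Z^{(\e)}-Z^{(\eta)}\|_T\leq T\int_{\{\|x\|\leq\eta\}}\|x\|\,\nu(dx)
=T\,\frac{c\alpha}{1-\alpha}\,\eta^{1-\alpha}.$$
Integrating against $e^{-T}dT$, we obtain \eqref{Cauchy}. $\Box$

\section{Approximation: proof of Theorem \ref{main2}}
\label{section-approximation}

In this section, we work under the hypotheses of Theorem \ref{main2}. Put
$\xi_{n,i}=X_i/a_n$ and $\xi_n=X/a_n$. For any interval $I\subset[0,\infty]$, let
$$S_n^I(t)=\sum_{i=1}^{[nt]}\xi_{n,i}1_{\{\|\xi_{n,i}\|\in I\}}
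-\frac{[nt]}{n}f_n^I,\quad\mbox{where}\quad
f_n^I=\kappa\,nE\big[\xi_n1_{\{\|\xi_n\|\in I\}}\big].$$
These processes have paths in $\bD_u$, they are additive in $I$, and
$S_n=S_n^{[0,\infty]}$.

Regular variation enters in two ways. First, the map $(r,z)\mapsto rz$ is
continuous and $\nu_\alpha$ has no atoms. Hence, for every band $I$,
\begin{equation}
\label{RV-band}
nP\big(\xi_n\in\cdot\,,\ \|\xi_n\|\in I\big)\to
\nu\big(\cdot\cap\{\|x\|\in I\}\big)\quad\mbox{weakly on }\bD.
\end{equation}
Second, $nP(\|\xi_n\|>r)\to cr^{-\alpha}$ for all $r>0$. So $\|X\|$ has a
regularly varying tail, and Karamata's theorem \cite[Theorem 2.1]{Res} gives
\begin{align}
\label{K1}
nE\big[\|\xi_n\|1_{\{\|\xi_n\|\leq r\}}\big]
&\to\frac{c\alpha}{1-\alpha}\,r^{1-\alpha}\quad\mbox{if }\alpha<1,\\
\label{K2}
nE\big[\|\xi_n\|1_{\{\|\xi_n\|>r\}}\big]
&\to\frac{c\alpha}{\alpha-1}\,r^{1-\alpha}\quad\mbox{if }\alpha>1.
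\end{align}

\subsection{Coupling of the large summands}

\begin{proposition}
\label{large}
For every band $I$, $S_n^I$ converges in distribution to $Z^I$ in
$\bD([0,\infty);\bD)$.
\end{proposition}

\noindent{\bf Proof:} We write $f_n,f$ for $f_n^I,f^I$.

{\em Step 1. The coupling.} Let $p_n=P(\|\xi_n\|\in I)$ and
$\theta=\nu(\|x\|\in I)$. By \eqref{RV-band}, $np_n\to\theta$, so we may assume
that $0<p_n<1$. Also by \eqref{RV-band}, the law $\mu_n$ of $\xi_n$ given
$\|\xi_n\|\in I$ converges weakly to $\mu=\theta^{-1}\nu(\cdot\cap\{\|x\|\in I\})$.

The summands retained in $S_n^I$ are i.i.d.\ with law $\mu_n$. The gaps between
their indices are i.i.d.\ geometric with parameter $p_n$, and independent of these
summands. In the same way, the jumps of $Z^I$ are i.i.d.\ with law $\mu$,
separated by independent exponential times of rate $\theta$.

Skorokhod's representation theorem \cite[Theorem 6.7]{Bil} provides random
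elements $V_{n,1}$ and $V_1$, with laws $\mu_n$ and $\mu$, such that
$V_{n,1}\to V_1$ a.s.\ in $\bD$. Extend this family to i.i.d.\ families
$((V_{n,k})_n,V_k)$, $k\geq1$. Take standard exponential variables
$\gamma_1,\gamma_2,\ldots$, independent of each other and of these families, and
put, for $k\geq0$,
$$\tau_{n,k}=\frac1n\sum_{j=1}^k\left\lceil\frac{\gamma_j}{-\log(1-p_n)}\right\rceil,
\qquad\tau_k=\frac1\theta\sum_{j=1}^k\gamma_j.$$
The ceilings are geometric with parameter $p_n$, and $\tau_{n,k}\to\tau_k$ for
each $k$. The processes
$$Y_n(t)=\sum_{k\geq1}V_{n,k}1_{\{\tau_{n,k}\leq t\}}-\frac{[nt]}{n}f_n,\qquad
Y(t)=\sum_{k\geq1}V_k1_{\{\tau_k\leq t\}}-tf$$
have the laws of $S_n^I$ and $Z^I$. It suffices to show that
$d_\infty(Y_n,Y)\to0$ a.s.

{\em Step 2. The drift.} We claim that $f$ is continuous and $\|f_n-f\|\to0$. Only
the case $\alpha>1$ needs an argument, and then $f_n=np_nE[V_{n,1}]$ and
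$f=\theta E[V_1]$. The variable $\|V_1\|$ is integrable, and letting $r\to\infty$
in \eqref{K2} shows that the $\|V_{n,1}\|$ are uniformly integrable. Let
$s_n\to s$ in $[0,1]$. By Assumption B, $V_1$ is a.s.\ continuous at $s$. By (F1),
both $V_{n,1}(s_n)$ and $V_1(s_n)$ tend to $V_1(s)$ a.s. Taking expectations, both
$f_n(s_n)$ and $f(s_n)$ tend to $f(s)$. Since $[0,1]$ is compact, the claim
follows.

{\em Step 3. The change of time.} Each $V_j$ has countably many discontinuities.
By independence, Assumption B and Fubini's theorem, a.s.\ no two of the $V_j$
share a discontinuity. So (F2) gives, almost surely,
$$U_{n,k}:=\sum_{j=1}^kV_{n,j}\ \to\ U_k:=\sum_{j=1}^kV_j
\quad\mbox{in }\bD,\ \mbox{for all }k\geq0.$$
Fix such an outcome, for which also $\tau_k$ increases strictly to infinity. Let
$T$ satisfy $\tau_K<T<\tau_{K+1}$ for some $K\geq0$. For large $n$, we have
$\tau_{n,K}<T<\tau_{n,K+1}$ as well. Define $\lambda_n$ on $[0,T]$ by linear
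interpolation of the values $\lambda_n(\tau_k)=\tau_{n,k}$, $0\leq k\leq K$, and
$\lambda_n(T)=T$. It is an increasing homeomorphism, and it tends uniformly to the
identity. For $t\leq T$, the conditions $\tau_{n,k}\leq\lambda_n(t)$ and
$\tau_k\leq t$ are equivalent. Therefore
$$d\big(Y_n(\lambda_n(t)),Y(t)\big)\leq
\Big\|\frac{[n\lambda_n(t)]}{n}f_n-tf\Big\|
+\max_{0\leq k\leq K}d\big(U_{n,k}-tf,\,U_k-tf\big).$$
The first term tends to $0$ uniformly in $t\leq T$, by Step 2. So does the second:
since $f$ is continuous, (F2) shows that $(x,t)\mapsto x-tf$ is continuous on
$\bD\times[0,T]$, and $[0,T]$ is compact. Thus $d_T(Y_n,Y)\to0$ for all but
countably many $T$, and $d_\infty(Y_n,Y)\to0$ by dominated convergence. $\Box$

\subsection{Negligibility of the small summands}

\begin{lemma}
\label{small}
Let $\rho(\e)=\limsup_{n\to\infty}E\,q(S_n^{[0,\e]})$. Then $\rho(\e)\to0$ as
$\e\downarrow0$.
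\end{lemma}

\noindent{\bf Proof:} If $\alpha<1$, then
$E\|S_n^{[0,\e]}\|_T\leq T\,nE[\|\xi_n\|1_{\{\|\xi_n\|\leq\e\}}]$. By \eqref{K1},
$\rho(\e)\leq\frac{c\alpha}{1-\alpha}\e^{1-\alpha}$.

If $\alpha>1$, we combine the bound $q(x)\leq e^{-T}+(\|x\|_T\wedge1)$ with (F3).
For all $\delta,T>0$,
$$E\,q\big(S_n^{[0,\e]}\big)\leq e^{-T}+3\delta
+3\max_{k\leq[nT]}P\big(\|S_n^{[0,\e]}(k/n)\|>\delta\big).$$
The maximum is the one in \eqref{AN}. Hence
$\limsup_{\e\downarrow0}\rho(\e)\leq e^{-T}+3\delta$, which can be made
arbitrarily small. $\Box$

\subsection{Existence of the limit and convergence}

\noindent{\bf Proof of Theorem \ref{main2}:} Let $0<\e<\eta$. We have
$$Z^{(\e)}-Z^{(\eta)}=Z^{(\e,\eta]}\quad\mbox{and}\quad
S_n^{(\e,\eta]}=S_n^{[0,\eta]}-S_n^{[0,\e]}.$$
By \eqref{compare}, $q$ is the restriction to $\bD_u$ of the bounded continuous
function $d_\infty(\cdot,0)$. So Proposition \ref{large}, for the band
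$(\e,\eta]$, gives
\begin{equation}
\label{key}
E\,q\big(Z^{(\e)}-Z^{(\eta)}\big)=\lim_{n\to\infty}E\,q\big(S_n^{(\e,\eta]}\big)
\leq\rho(\e)+\rho(\eta).
\end{equation}
By Lemma \ref{small}, condition \eqref{Cauchy} holds. Let $Z$ be the L\'evy motion
given by Proposition \ref{criterion}.

Let $F$ be a bounded function on $\bD([0,\infty);\bD)$ which is $1$-Lipschitz for
$d_\infty$. By \eqref{compare},
$$|EF(S_n)-EF(Z)|\leq E\,q\big(S_n^{[0,\e]}\big)
+\big|EF(S_n^{(\e,\infty]})-EF(Z^{(\e)})\big|+E\,q\big(Z^{(\e)}-Z\big).$$
As $n\to\infty$, the middle term vanishes by Proposition \ref{large}. The upper
limit of the left side is therefore at most $\rho(\e)+E\,q(Z^{(\e)}-Z)$, which
tends to $0$ with $\e$. Bounded Lipschitz functions determine weak convergence, so
the proof is complete. $\Box$

\appendix

\section{Modifications: proof of Theorem \ref{main1}.b)}

In this appendix, we regularize an arbitrary L\'evy motion $Z$ for $\nu$. The
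argument is the classical count of oscillations (see \cite[Section 11]{Sato} for
$\bR^d$), which does not require separability.

For $u\leq t$, the increment $Z(t)-Z(u)$ has the law of $(t-u)^{1/\alpha}Z(1)$. In
particular, $Z$ is continuous in probability for $\|\cdot\|$. Fix $\delta>0$, and
choose $h>0$ with $P(h^{1/\alpha}\|Z(1)\|>\delta)\leq1/6$. Let $H$ be a finite set
of times of diameter at most $h$. Put $\sigma_0=\min H$ and
$$\sigma_{k+1}=\min\{t\in H;\ t>\sigma_k,\ \|Z(t)-Z(\sigma_k)\|>3\delta\},$$
with $\min\emptyset=\infty$. For $u\in H$, the event $\{\sigma_k=u\}$ is
independent of the increments after time $u$. By (F3),
$P(\sigma_k=u,\,\sigma_{k+1}<\infty)\leq\frac12P(\sigma_k=u)$. Hence
$P(\sigma_k<\infty)\leq2^{-k}$.

If $u<v$ are in $H$ and $(u,v]$ contains none of the $\sigma_k$, then
$\|Z(v)-Z(u)\|\leq6\delta$. So with probability at least $1-2^{-k}$, there do not
exist $k$ disjoint intervals $(u,v]$ with endpoints in $H$ and
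$\|Z(v)-Z(u)\|>6\delta$. Let $H$ increase to $\bQ\cap[jh,(j+1)h]$, and then let
$k\to\infty$. Doing this for all integers $j\geq0$ and for
$\delta=1,\frac12,\frac13,\ldots$, we find that, almost surely, $Z$ is
$\|\cdot\|$-Cauchy along every bounded monotone sequence of rational times.

On this event, $Z$ has one-sided limits along the rationals at every point, since
$(\bD,\|\cdot\|)$ is complete. The right limits
$\widetilde Z(t)=\lim_{r\downarrow t,\,r\in\bQ}Z(r)$ therefore form a path in
$\bD_u$. Off this event, put $\widetilde Z=0$. By continuity in probability,
$\widetilde Z(t)=Z(t)$ a.s.\ for each $t$. $\Box$

\section{A counterexample: proof of Theorem \ref{main1}.c)}

In this appendix, we fix $\alpha\in(1,2)$ and take $c=1$. The example is an
instance of a known phenomenon: in a Banach space which is not of stable type
$\alpha$, such as $c_0$, a finite measure on the unit sphere need not be the
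spectral measure of a stable law. See \cite{MW} and \cite[Chapters 5 and 9]{LT}.

{\em Step 1. An unbounded sequence.} Let $R_1>R_2>\cdots$ be the points of a
Poisson random measure on $(0,\infty)$ with intensity $\nu_\alpha$. The
$R_i^{-\alpha}$ are the arrival times of a unit Poisson process, so
$R_i\sim i^{-1/\alpha}$ a.s. Thus $\sum_iR_i=\infty$ and $\sum_iR_i^2<\infty$. Let
$(\zeta_{i,k})_{i,k\geq1}$ be i.i.d.\ symmetric signs, independent of $(R_i)_i$,
and put
$$G_k=\sum_{i\geq1}R_i\zeta_{i,k}.$$
Given $(R_i)_i$, these series converge a.s.\ and are i.i.d. For each $m$, the
conditional probability that $G_k\geq R_1+\cdots+R_m$ is at least $2^{-m-1}$, by
symmetry. Hence $\sup_kG_k=\infty$ a.s.

Choose integers $0=m_0<m_1<\cdots$ with $P(\max_{k\leq m_j}G_k>j^2)\geq1/2$ for
$j\geq1$, and put $b_k=1/j$ for $m_{j-1}<k\leq m_j$. Then $b_k\to0$, but
$P(\sup_kb_kG_k>j)\geq1/2$ for every $j$. Therefore
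\begin{equation}
\label{unbounded}
P\big(\sup_kb_kG_k=\infty\big)\geq1/2.
\end{equation}

{\em Step 2. The spectral measure.} Define $W_i$ on $[0,1]$ by
$$W_i(0)=\frac12,\qquad W_i(1)=1,\qquad
W_i(2^{-k})=\frac12+\frac{b_k\zeta_{i,k}}{4}\quad(k\geq1),$$
and by linear interpolation on each interval $[2^{-k},2^{-k+1}]$. This function is
continuous, takes values in $[1/4,1]$, and has norm $1$. So the common law
$\Gamma_1$ of the $W_i$ satisfies Assumptions A and B. The points $R_iW_i$ form a
Poisson random measure with intensity $\nu$.

Let $\ell_k(x)=4\big(x(2^{-k})-x(0)\big)$. Since $\ell_k(W_i)=b_k\zeta_{i,k}$ has
mean zero, $\ell_k$ vanishes on the drift of $Z^{(\e)}$. Hence
$\big(\ell_k(Z^{(\e)}(1))\big)_k$ has the law of
$\big(b_k\sum_{R_i>\e}R_i\zeta_{i,k}\big)_k$, whose coordinates converge a.s.\ to
$b_kG_k$ as $\e\downarrow0$.

Suppose that a L\'evy motion $Z$ for $\nu$ exists. By \eqref{chf}, the
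finite-dimensional distributions of $Z^{(\e)}(1)$ converge to those of $Z(1)$. So
$(b_kG_k)_k$ has the law of $\big(\ell_k(Z(1))\big)_k$. The latter sequence is
bounded by $8\|Z(1)\|<\infty$, which contradicts \eqref{unbounded}. $\Box$

\begin{remark}
{\rm The existence proof in \cite{BS} for $\alpha>1$ uses a hypothesis that is
missing from the statement. Lemma 3.11 there takes tightness from \cite{RS}, where
the small summands are assumed to be negligible, and the proof of Theorem 3.14
invokes a consequence of \eqref{AN}. The limit theorem of \cite{BS} assumes
\eqref{AN}, so the example does not affect it.}
\end{remark}

\end{document}
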